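\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{subsection}

\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}
\newcommand\ff{\mathbb{F}}
\newcommand\af{\mathbb{A}}
\newcommand\gm{\mathbb{G}_m}
\newcommand\lam{\Lambda}
\newcommand\un{\mathbf{1}}
\newcommand\hz{H\mathbb{Z}}
\newcommand\kmw{K^{MW}}
\newcommand\hA{\hat A}
\newcommand\hB{\hat B}
\newcommand\oh{\frac{1}{2}}
\newcommand\op{\frac{1}{p}}
\newcommand\pf[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator\spe{Spec}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\gal{Gal}
\DeclareMathOperator\cd{cd}

\begin{document}

\title{On the kernel of motivization over arbitrary bases\\ and the vanishing of Pfister forms}
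\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the kernel of the motivization functor $M$ on compact objects of $SH_\lam(S)$, for every quasi-compact quasi-separated scheme $S$ and every ring $\lam\subset\q$. No residue characteristic is inverted, and residue fields may be imperfect. The kernel consists of the infinitely effective objects; equivalently, of the objects on which $2$ and $\eta$ are invertible. If $\oh\notin\lam$ then all of them are odd torsion, as Bondarko conjectured for perfect fields. On compact objects $M$ is conservative, and detects connectivity, exactly when $S$ has no real points or $\lam=\z_{(2)}$.

We also determine all fields $k$ for which $M$ is conservative on the (not necessarily compact) spectra that are both homotopy connective and slice-connective. This happens if and only if no extension of $k$ of finite transcendence degree contains a sequence $u_1,u_2,\dots$ such that all the Pfister forms $\pf{u_1,\dots,u_n}$ are non-zero in its Witt ring. Some fields of infinite cohomological $2$-dimension satisfy this condition.
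\end{abstract}

\tableofcontents

\section*{Introduction}

In topology a connective spectrum with vanishing homology is zero. The motivic counterpart of homology is the motivization functor $M:SH\to DM$. It kills the Hopf map $\eta$, and so it kills every spectrum on which $\eta$ is invertible. The problem is to find out which ``small'' spectra are lost in this way.

Let $k$ be a perfect field. Bachmann \cite[Theorem 16]{bac} proved that $M$ is conservative on compact objects if $\cd_2k<\infty$. Under the same assumption, and after inverting the characteristic, he also treated spectra that are homotopy connective and slice-connective; we call these {\it bounded below}. (A stronger $\eta$-completeness statement for such fields is \cite[Lemma 6.43]{benm}.) For orderable fields he supplemented $M$ by real motives; see \cite[Theorem 33]{bac} and \cite[Theorem 8.1]{tot}. Bondarko \cite[Theorem 2.3.1, Corollary 2.3.2]{bon} extended the compact case to all non-orderable perfect fields and to coefficients in any $\lam\subset\q$. He identified the compact kernel with the class of infinitely effective objects when the characteristic is invertible in $\lam$, and conjectured that it is odd torsion when $\oh\notin\lam$. Elmanto and Khan \cite[\S3]{ek} allowed imperfect fields after inverting the characteristic. The integral statement for imperfect fields was left open in the introduction of \cite{bac}. It is the obstacle to passing to general schemes, and it cannot be settled by base change to the perfect closure (see Remark \ref{rfinal}(1)).

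Our Theorem \ref{tcomp} removes all these restrictions. Let $S$ be any quasi-compact quasi-separated scheme and $E$ a compact object of $SH_\lam(S)$. Then $M(E)=0$ if and only if $E$ is infinitely effective, and if and only if $E$ lies in the minus part of $SH(S)[\oh]$. The connectivity of $E$ is determined by that of $M(E)$ and of the real realizations of $E$. Bondarko's conjecture follows over every base. (Over a perfect field the conjecture itself is a fairly short consequence of \cite{bac} and \cite{bacr}; the difficulty lies in the generality.)

Compactness allows one to pass to finitely generated fields. For bounded below spectra no such reduction exists, and the field matters. Theorem \ref{tfield} gives the exact condition: $M$ is conservative on bounded below objects of $SH(k)$ if and only if $k$ is {\it Pfister-finite} in the sense of Definition \ref{dpf}. In characteristic $2$ this means that $[k:k^2]<\infty$. In other characteristics it follows from $\cd_2k<\infty$, and we show that it is strictly weaker. The same theorem describes the kernel for orderable fields.

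The proofs do not rely on the conservativity theorems just quoted. We keep the idea, due to Levine \cite{lev} and Bachmann \cite{bac}, that the lowest homotopy module of an effective spectrum is generated by symbols and transfers. We prove this integrally over every field, using Rost's method \cite{rost} on Borel--Moore groups that are defined for inseparable extensions as well. These groups were studied by D\'eglise, Feld and Jin \cite{dfj}, whose description of the heart requires inverting the characteristic. We then replace nilpotence of the fundamental ideal by a version of Bass's T-nilpotence \cite{bass}. One implication, (iv)$\Rightarrow$(i) in Theorem \ref{tcomp}(II), uses the preprint \cite{bem} of Bachmann, Elmanto and Morrow; nothing else depends on it.

The paper is arranged as follows. In \S\ref{sprel} we collect the facts on motivic categories and Witt rings that we need. In \S\ref{smod} we prove a Nakayama lemma for homotopy modules over an arbitrary field. The two main theorems are proved in \S\ref{smain}. In \S\ref{ssupp} we construct a Pfister-finite field of infinite cohomological dimension and comment on the hypotheses.

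\section{Preliminaries}\label{sprel}

In \S\ref{snot} we fix notation. In \S\ref{smot} we recall properties of $SH(-)$ and reduce questions on compact objects to residue fields. In \S\ref{switt} we introduce Pfister-finite fields.

\subsection{Notation and conventions}\label{snot}

\begin{itemize}
\item $S$ is a quasi-compact quasi-separated scheme, $k$ is an arbitrary field, and $p$ is its exponential characteristic. The real spectrum $RS$ consists of the pairs formed by a point $s\in S$ and an ordering of its residue field.

\item The unit of $SH(S)$ is $\un$, morphism groups are written $[E,F]$, and $E\{n\}=E\otimes\gm^{\wedge n}$. Colimits are homotopy colimits. We have the maps $\eta:\un\{1\}\to\un$ and $[u]:\un\to\un\{1\}$ for a unit $u$. We put $\rho=[-1]$, $h=2+\eta\rho$, and $\pf{u}=-\eta[u]$. The cones of $\eta$ and $2$ on $E$ are denoted by $E/\eta$ and $E/2$.

\item We write $E\ge r$ if $E$ lies in the class generated under colimits and extensions by the objects $\Sigma^\infty X_+\{i\}[r]$, for $X$ smooth of finite presentation over $S$ and $i\in\z$. We call $E$ {\it $r$-effective} if it lies in the localizing subcategory generated by the $\Sigma^\infty X_+\{r\}$, and {\it infinitely effective} if this holds for all $r$. We say that $E$ is {\it bounded below} if for some $r$ it is $r$-effective and $E\ge r$. Pullbacks preserve all these properties.

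\item For a ring $\lam\subset\q$, $SH_\lam(S)\subset SH(S)$ is the subcategory of $\lam$-local objects. Its compact objects form the thick subcategory $SH^c_\lam(S)$ generated by the $\Sigma^\infty X_+\{i\}\otimes\lam$. They are bounded below.

\item $\hz=\hz_S$ is Spitzweck's motivic cohomology spectrum \cite{spi}; it is stable under pullback. We take $DM(S)$ to be the category of $\hz$-modules and put $M(E)=\hz\otimes E$. For Voevodsky's category see Remark \ref{rvoe}.
\end{itemize}

\subsection{On motivic categories and reduction to residue fields}\label{smot}

\begin{pr}\label{pfacts}
The following statements are known.

1. $SH^c_\lam(-)$ turns cofiltered limits of schemes with affine transition maps into colimits of categories. A compact object $E\ge r$ is a retract of a finite iterated extension of objects $\Sigma^\infty X_+\{i\}[j]\otimes\lam$ with $j\ge r$.

2. Over any field the objects $E\ge0$ define a non-degenerate $t$-structure; we write $\pi_i(E)$ for its homology. Its heart is the category of {\it homotopy modules}, i.e., of sequences of strictly $\af^1$-invariant Nisnevich sheaves $A_n$ with isomorphisms $A_n\cong(A_{n+1})_{-1}$. We have $[\Sigma^\infty X_+,A\{n\}[i]]=H^i(X,A_n)$ and $[\un,\un\{n\}]=\kmw_n(k)$. In particular, $[\un,\un]=GW(k)$ and $\eta h=0$.

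3. We have $\hz\ge0$, and $\eta$ acts on $\hz$ by zero. Over a field, $\pi_0(\hz)=\pi_0(\un)/\eta$.

4. $SH(S)[\oh]=SH(S)^+\times SH(S)^-$, where $\eta$ is zero on the first factor and both $\eta$ and $\rho$ are invertible on the second. We write $E[\oh]=E^+\oplus E^-$. If $S$ is Noetherian of finite dimension then $SH(S)[\rho^{-1}]$ is equivalent to the category of sheaves of spectra on $RS$. Over a field this equivalence is $t$-exact.

5. After inverting $p$, pullback along a universal homeomorphism of $k$-schemes is an equivalence on $SH(-)$.
\end{pr}
\begin{proof}
1. See \cite[Proposition C.12]{hoy14} and \cite[Theorem 3.7]{ps}.

2. See \cite[\S\S5.2, 6.4]{mor03}. The underlying connectivity theorem holds over all fields; see \cite{mor05}, \cite{hk} and \cite[\S2.1]{hoy15}.

3. See \cite{spi} and \cite[Lemma 13.7]{bh}. The last statement says that $\pi_0(\hz)$ is Milnor $K$-theory. It reduces to prime fields because pullback is right $t$-exact.

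4. See \cite[Theorem 35, Lemma 39]{bacr}.

5. See \cite[Theorem 2.1.1]{ek}.
\end{proof}

For $\alpha\in RS$ and $E$ in $SH(S)$, assertion 4 applied to the real closure of $\alpha$ gives a spectrum $E_\alpha$, the {\it real realization} of $E$. This functor preserves compactness and connectivity. Over a field, $E^-\ge r$ if and only if $E_\alpha[\oh]\ge r$ for all $\alpha$.

The next lemma is a form of Bachmann's Hurewicz theorem \cite[Theorem 12]{bac}.

\begin{lem}\label{lhur}
Let $E\ge m$ be an object of $SH(k)$. Then $\pi_m(M(E))=\pi_m(E)/\eta$. Moreover, $M(E)\ge r$ if and only if $E/\eta\ge r$; so $M(E)=0$ if and only if $E/\eta=0$.
\end{lem}
\begin{proof}
The first claim follows from Proposition \ref{pfacts}(3), since $\otimes$ is right $t$-exact. Next, $M(E/\eta)\cong M(E)\oplus M(E)\{1\}[1]$ (over any base), which gives the ``if'' part. Conversely, let $M(E)\ge r$ and $E/\eta\ge j$ with $j<r$. By the first claim $\eta$ is surjective on $\pi_j(E/\eta)$. As $\eta^2$ kills this module, it is zero. We conclude by induction on $j$.
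\end{proof}

\begin{rema}\label{rvoe}
For perfect $k$, the theorem of Bachmann just cited gives the same lemma for the functor to Voevodsky's category. Hence the conditions $M(E)\ge r$ and $M(E)=0$ below have the same meaning as in \cite{bac} and \cite{bon}.
\end{rema}

\begin{lem}\label{lpoint}
Let $P$ be one of the properties ``$E\ge r$'' and ``$E=0$'' of an object $E$ of $SH^c_\lam(S)$.

1. Let $T=\varprojlim T_i$ be a cofiltered limit of $S$-schemes with affine transition maps. If $E_T$ satisfies $P$ then so does some $E_{T_i}$.

2. If the pullbacks $E_s$ to all residue fields of $S$ satisfy $P$, then so does $E$.
\end{lem}
\begin{proof}
1. This is immediate from Proposition \ref{pfacts}(1).

2. First note that $i_*$ preserves $P$ for a closed immersion $i:Z\to S$. Indeed, $i_*$ commutes with colimits and twists, and a smooth $Z$-scheme $Y$ locally has the form $Y'\times_SZ$ with $Y'$ smooth over $S$. In that case $i_*\Sigma^\infty Y_+$ is the cone of $\Sigma^\infty(Y'\setminus Y)_+\to\Sigma^\infty Y'_+$.

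Suppose that $P$ fails for $E$. By assertion 1 and Zorn's lemma there is a minimal closed subscheme $Z\subset S$ on which it fails. Then $Z$ is non-empty. It is reduced, since $E_Z$ is the direct image of its restriction to $Z_{red}$. So the local ring of $Z$ at a generic point is a residue field of $S$. By assertion 1, $P$ holds on some non-empty affine open $j:U\to Z$. By minimality it holds on the complement $i:Z\setminus U\to Z$. The triangle $j_\#j^*E_Z\to E_Z\to i_*i^*E_Z$ now shows that $P$ holds on $Z$, a contradiction.
\end{proof}

\subsection{On Witt rings and Pfister-finite fields}\label{switt}

Let $W(L)=GW(L)/(h)$ be the Witt ring of symmetric bilinear forms over a field $L$, and put $\pf{u_1,\dots,u_n}=\prod_i\pf{u_i}=\prod_i(1-\langle u_i\rangle)$. We use the following facts; see \cite{ekm}, and \cite{ovv} for the last one.
\begin{itemize}
\item $2$ is nilpotent in $W(L)$ if and only if $L$ is non-orderable.
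\item The kernel of $W(L)\to W(L(\sqrt{-1}))$ is $2W(L)$. Extensions of odd degree are injective on $W$.
\item In characteristic $2$, $\pf{u_1,\dots,u_n}\neq0$ if and only if the $u_i$ are $2$-independent. In other characteristics, $\pf{u_1,\dots,u_n}\ne0$ if and only if $(u_1)\cdots(u_n)\ne0$ in $H^n(L,\ff_2)$.
\end{itemize}

\begin{defi}\label{dpf}
We call $k$ {\it Pfister-finite} if for every extension $L/k$ of finite transcendence degree and every sequence $u_1,u_2,\ldots\in L^*$ there is an $n$ such that $\pf{u_1,\dots,u_n}=0$ in $W(L)$.
\end{defi}

\begin{pr}\label{ppf}
1. $k$ is Pfister-finite if and only if it is non-orderable and $k(\sqrt{-1})$ is Pfister-finite.

2. If $p\neq2$ and $\cd_2k<\infty$, then $k$ is Pfister-finite.

3. If $p=2$, then $k$ is Pfister-finite if and only if $[k:k^2]<\infty$. When this degree is infinite, the definition already fails for $L=k$.

4. If $k$ is finitely generated then $k(\sqrt{-1})$ is Pfister-finite.
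\end{pr}
\begin{proof}
1. For ``only if'' consider the constant sequence $-1$. Conversely, any sequence in $L^*$ can be cut into finite blocks whose Pfister forms vanish over $L(\sqrt{-1})$, and so lie in $2W(L)$. It remains to use the nilpotence of $2$.

2, 3. If $L/k$ has transcendence degree $d$, then $\cd_2L\le\cd_2k+d$ for $p\ne2$, and $[L:L^2]\le2^d[k:k^2]$ for $p=2$. Now apply the last fact in the list above.

4. This follows from assertions 2 and 3.
\end{proof}

\section{Homotopy modules over arbitrary fields}\label{smod}

Throughout this section $A$ is a homotopy module over $k$, and schemes are separated and of finite type over $k$. The letters $K,K'$ denote finitely generated extensions of $k$, which {\it need not be separable}.

In \S\ref{scyc} we attach cycle complexes to $A$. In \S\ref{ssub} we show how to construct submodules of $A$ from data on fields. In \S\ref{snak} this is applied to effective spectra.

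\subsection{On cycle complexes}\label{scyc}

For $q:Y\to\spe k$ put $H_i(Y)_n=[\un_Y[i],q^!A\{n\}]$. These Borel--Moore groups are covariant for proper maps, contravariant for \'etale maps, and have localization sequences. The projection $\varpi:\af^1_Y\to Y$ gives isomorphisms $\varpi^*:H_i(Y)_n\cong H_{i+1}(\af^1_Y)_{n-1}$. If $K$ has transcendence degree $d$, we set
$$\hA_n(K)=\varinjlim_U H_d(U)_{n-d},$$
where $U$ runs through the integral models of $K$ and the transition maps are restrictions to open subsets. The filtration by dimension gives a complex $C(Y)$ with terms
$$C_i(Y)_n=\bigoplus_{y\in Y,\ \dim\bar y=i}\hA_{n+i}(k(y)).$$
We denote its differential by $\partial$ and call the components of $\partial$ {\it residues}.

Let $X$ be smooth of dimension $d$, with a trivialized tangent bundle. Then $q^!A=q^*A\{d\}[d]$. Hence $\hA_n(k(X))=A_n(k(X))$, and $C_{d-c}(X)_{n-d}=\bigoplus_{\operatorname{codim}x=c}H^c_x(X,A_n)$; that is, $C(X)$ is the Cousin complex. A change of trivialization multiplies the term of $x$ by a unit of $GW(k(x))$.

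We suppress such units, as well as the factors $\pm1$ and $\pm\langle-1\rangle$ that come from permuting twists and depend on degrees only. They do not affect any of the subgroups considered below.

\begin{pr}\label{pcyc}
1. $\hA_*(K)$ is a graded $\kmw_*(K)$-module. There are transitive {\it transfers} $\tr:\hA_n(K')\to\hA_n(K)$ for all finite extensions. There are {\it restrictions} for finite separable extensions and for $K\subset K(t)$. All these maps are $\kmw_*(K)$-linear, and restrictions commute with transfers by base change.

2. $\partial$ commutes with finite pushforwards (given by transfers), with \'etale pullbacks and $\varpi^*$ (given by restrictions), and with multiplication by $\eta$ and by $[u]$ for $u\in\mathcal O(Y)^*$.

3. For $a\in\hA_n(K)$, the element $[t]\,a_{K(t)}$ has residue $a$ at $t=0$ and no other residues on $\af^1_K$. If $X$ is smooth, $D\subset X$ is a smooth divisor with equation $f$, and $a\in A_n(X)$, then the residue of $[f]a$ along $D$ is $a|_D$.

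4. The sequence $0\to\hA_n(K)\to\hA_n(K(t))\to\bigoplus_x\hA_{n-1}(K(x))$ is exact, where $x$ runs through the closed points of $\af^1_K$.

5. For smooth $X$ the Cousin complex is a resolution of $A_n$ in the Zariski topology.
\end{pr}
\begin{proof}
The module structure comes from the action of $[\un_U,\un_U\{*\}]$ on $H_*(U)_*$. Transfers are proper pushforwards, and restrictions are \'etale pullbacks or $\varpi^*$. So assertions 1 and 2 express base change, the projection formula, and the naturality of the localization triangle; see \cite[\S2]{djk}, and cf.\ \cite{dfj}.

The boundary of $[t]$ for the pair $(\af^1,\gm)$ is the Thom class of the origin, and boundary maps are compatible with products and with smooth pullbacks. This gives assertion 3.

In assertion 4, injectivity follows from assertion 3. Exactness in the middle is the limit of the localization sequences for closed subsets of $\af^1_U$, combined with the bijectivity of $\varpi^*$.

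Assertion 5 is the Bloch--Ogus--Gabber theorem \cite[\S5]{cthk}; for finite fields use \cite{hk}.
\end{proof}

\begin{lem}\label{lsep}
Suppose that graded subgroups $\hB_*(K)\subset\hA_*(K)$ are stable under residues, and that equality holds whenever $K$ is the function field of a smooth variety. Then equality holds for all $K$.
\end{lem}
\begin{proof}
Any $K$ is the residue field of a point $x$ of an affine space. If $x$ has codimension $c>0$, then the Cousin complex of the local scheme at $x$ is exact in its top degree. So each element of $\hA_*(k(x))$ is a sum of residues from points of codimension $c-1$. We conclude by induction on $c$.
\end{proof}

\subsection{A construction of submodules}\label{ssub}

\begin{pr}\label{psub}
Let $\hB_*(K)\subset\hA_*(K)$ be graded $\kmw_*(K)$-submodules that are stable under transfers, restrictions and residues. For smooth $X$, let $B_n(X)$ consist of the sections in $A_n(X)$ whose values at the generic points of $X$ lie in $\hB_n$. Then $B$ is a homotopy submodule of $A$.
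\end{pr}
\begin{proof}
The groups $\hB$ give subcomplexes $C(Y,\hB)\subset C(Y)$.

{\it Step 1: $B_n$ is a subsheaf.} A smooth morphism induces on function fields a purely transcendental extension followed by a finite separable one. So pullback along it preserves $B_n$. Restriction to a smooth divisor preserves $B_n$ by Proposition \ref{pcyc}(3). Any morphism of smooth schemes is a closed immersion followed by a smooth projection, and the closed immersion is locally a composite of inclusions of smooth divisors. Thus $B_n$ is a subpresheaf. It is a Nisnevich sheaf, because Nisnevich covers split at generic points.

{\it Step 2: if $Z\subset\af^1_V$ is closed and finite over a scheme $V$, then every cycle $z$ of $C(Z,\hB)$ is a boundary in $C(\af^1_V,\hB)$.} Let $t_Z\in\mathcal O(Z)$ be the restriction of the coordinate. Let $\gamma:Z\to\af^1_Z$ be its graph and $g:\af^1_Z\to\af^1_V$ the natural finite map, so that $g\gamma$ is the inclusion of $Z$. Consider the chain $w=[t-t_Z]\varpi^*z$ of $C(\af^1_Z,\hB)$. Outside the graph its boundary vanishes, by Proposition \ref{pcyc}(2). By Proposition \ref{pcyc}(3) we get $\partial w=\gamma_*z$. Hence $\partial(g_*w)=z$.

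{\it Step 3: $C(X,\hB)$ computes the Nisnevich cohomology of $B$.} Here $X$ is smooth with trivial tangent bundle. The terms of $C(-,\hB)$ are sheaves on the small Nisnevich site of $X$. They are sums of direct images from points, and so are acyclic. The cycles of codimension $0$ form the sheaf $B$, by Proposition \ref{pcyc}(5). It remains to check that a cycle $z$ of positive codimension is a boundary near any given point.

Let $Z$ be the closure of the support of $z$. We use Gabber's presentation lemma (\cite[Theorem 3.1.1]{cthk}, \cite{hk}). After shrinking $X$ around the point, it gives an \'etale map $\phi:X\to\af^1_V$, with $V$ smooth, such that $\phi|_Z$ is a closed immersion, $Z$ is finite over $V$, and $\phi^{-1}\phi(Z)=Z$. By Step 2, $z$ is a boundary on $\af^1_V$. Applying $\phi^*$ we see that it is a boundary on $X$.

{\it Step 4: $B_n$ is strictly $\af^1$-invariant.} By Step 3 and the Mayer--Vietoris sequence, it suffices to prove that $\varpi^*:C(X,\hB)\to C(\af^1_X,\hB)$ is a quasi-isomorphism. Filter both complexes by the dimension of the image in $X$. We are reduced to the exactness, for every $K$, of
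$$0\to\hB_n(K)\to\hB_n(K(t))\to\bigoplus_x\hB_{n-1}(K(x))\to0.$$
Surjectivity follows from Step 2 applied over small models of $K$. If $b\in\hB_n(K(t))$ has no residues, then $b=a_{K(t)}$ for some $a\in\hA_n(K)$. As $a$ is a residue of $[t]b$, it lies in $\hB_n(K)$.

{\it Step 5: contractions.} The isomorphism $A_n\cong(A_{n+1})_{-1}$ sends $a\in A_n(X)$ to $[t]a\in A_{n+1}(\gm\times X)$. By Proposition \ref{pcyc}(3), $[t]a$ lies in $B_{n+1}$ if and only if $a$ lies in $B_n$. Thus $B_n=(B_{n+1})_{-1}$.
\end{proof}

\subsection{Generation by symbols and a Nakayama lemma}\label{snak}

\begin{pr}\label{pgen}
Let $E\ge0$ be a $0$-effective object of $SH(k)$, and let $A=\pi_0(E)$. Then for all $K$ and all $n\ge0$ we have
\begin{equation}\label{egen}
\hA_n(K)=\sum_{K'/K\text{ finite}}\tr\big(\kmw_n(K')\cdot\hA_0(K')\big).
\end{equation}
\end{pr}
\begin{proof}
Define $\hB_n(K)$ as the right-hand side for $n\ge0$, and as $\hA_n(K)$ for $n\le0$. By Proposition \ref{pcyc}(1) these groups are stable under $\eta$, symbols, transfers and restrictions.

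We check stability under residues. Let $Y$ be a model of $K$ and $b=\tr(\sigma a)$, where $\sigma\in\kmw_n(K')$, $a\in\hA_0(K')$ and $n\ge1$. The normalization $Y'$ of $Y$ in $K'$ is finite over $Y$. So the residues of $b$ are sums of transfers of residues of $\sigma a$ at points $y'\in Y'$ of codimension one.

Let $\mathcal O$ be the discrete valuation ring of $y'$, with uniformizer $f$. Recall the relations $[uv]=[u]+[v]+\eta[u][v]$, $[f]^2=[-1][f]$ and $[u][v]=-\langle-1\rangle[v][u]$ (see \cite[\S3.1]{mor12}). They show that $\kmw_*(K')$ is spanned by the monomials $\eta^s[u_1]\cdots[u_r]$ and $\eta^s[u_1]\cdots[u_r][f]$ with $u_i\in\mathcal O^*$. Hence $\sigma$ is a sum of elements $[u_1]\cdots[u_{n-1}]\tau$ with $u_i\in\mathcal O^*$ and $\tau\in\kmw_1(K')$. Now
$$\partial_{y'}([u_1]\cdots[u_{n-1}]\tau a)=[\bar u_1]\cdots[\bar u_{n-1}]\,\partial_{y'}(\tau a),$$
and $\partial_{y'}(\tau a)$ has degree $0$. So this residue lies in $\hB_{n-1}(k(y'))$, as required.

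Proposition \ref{psub} now gives a submodule $B\subset A$ with $B_0=A_0$. For $Q=A/B$ we have $[\Sigma^\infty X_+,Q[i]]=H^i(X,Q_0)=0$ for all smooth $X$ and all $i$. Since $E$ is $0$-effective, $[E,Q]=0$. Since $E\ge0$, this group equals $\operatorname{Hom}(A,Q)$; thus $Q=0$. So $\hB=\hA$ on function fields of smooth varieties, and Lemma \ref{lsep} finishes the proof.
\end{proof}

\begin{pr}\label{pnak}
Assume that $k(\sqrt{-1})$ is Pfister-finite. Let $E\ge m$ be a bounded below object of $SH(k)$, and let $A=\pi_m(E)$. If $A/\eta=0$ then $A/2=0$.
\end{pr}
\begin{proof}
Replace $E$ by a shift and twist of $E/2$. We may then assume that $m=0$, that $E$ is $0$-effective and that $2A=0$; we must show that $A=0$.

Since $\eta$ is surjective on $A$ and $\eta h=0$, we have $hA=0$. So $GW(K)$ acts on $\hA_0(K)$ through $W(K)/2$. Lemma \ref{lsep}, applied to the groups $\eta\hA_*(K)$, shows that $\eta$ is surjective on every $\hA_*(K)$. The group $\kmw_1(K')$ is generated by the symbols $[u]$. Multiplying (\ref{egen}) for $n=1$ by $\eta$, we therefore obtain
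\begin{equation}\label{enak}
\hA_0(K)=\sum_{K'/K\text{ finite}}\ \sum_{u\in K'^*}\tr\big(\pf{u}\,\hA_0(K')\big).
\end{equation}

Suppose that $0\neq a_0\in\hA_0(K_0)$. We construct a tower of finite extensions $K_0\subset K_1\subset\cdots$ and elements $u_n\in K_n^*$, $a_n\in\hA_0(K_n)$ such that
$$\pf{u_1,\dots,u_n}\,a_n\neq0\quad\text{in }\hA_0(K_n).$$
Given the $n$th stage, use (\ref{enak}) to write $a_n$ as a finite sum of elements $\tr(\pf{u}a')$. By the projection formula, one of the elements $\pf{u_1,\dots,u_n,u}a'$ is non-zero. This gives the next stage.

It follows that $\pf{u_1,\dots,u_n}\ne0$ in $W(K_j)/2$ for all $j\ge n$. Hence this form is non-zero in $W(L)/2$, where $L=\bigcup_jK_j$, and so also in $W(L(\sqrt{-1}))$. As $L$ has finite transcendence degree over $k$, this contradicts our assumption.

Thus all the groups $\hA_0(K)$ vanish. By (\ref{egen}), $A_n=0$ for $n\ge0$. The remaining $A_n$ are contractions of these, so $A=0$.
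\end{proof}

\section{Main results on the motivization kernel}\label{smain}

In \S\ref{sfield} we find the fields over which $M$ is conservative on bounded below spectra. In \S\ref{scomp} we deduce the results on compact objects over any base.

\subsection{Bounded below spectra over a field}\label{sfield}

\begin{theo}\label{tfield}
Let $k$ be any field. Below, $E$ runs through the bounded below objects of $SH(k)$, and $r$ runs through $\z$.

I. The following conditions are equivalent.

(i) $k(\sqrt{-1})$ is Pfister-finite.

(ii) $M(E)\ge r$ implies $E/2\ge r$.

(iii) $M(E)=0$ if and only if $E$ belongs to $SH(k)^-$.

II. The following conditions are equivalent.

(i) $k$ is Pfister-finite.

(ii) $M(E)\ge r$ implies $E\ge r$.

(iii) $M(E)=0$ implies $E=0$.
\end{theo}
\begin{proof}
I. (i)$\Rightarrow$(ii). We have $M(E/2)\ge r$. Suppose that $E/2\ge m$ with $m<r$, and put $A=\pi_m(E/2)$. Lemma \ref{lhur} gives $A/\eta=0$, so $A=2A$ by Proposition \ref{pnak}. As $4$ kills $E/2$, we get $A=0$. We conclude by induction on $m$.

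(ii)$\Rightarrow$(iii). If $M(E)=0$, then $E/2=0$ by (ii) and $E/\eta=0$ by Lemma \ref{lhur}. So $E$ lies in $SH(k)^-$. The converse follows from the same lemma.

(iii)$\Rightarrow$(i). Suppose that (i) fails. Choose $L\supset k(\sqrt{-1})$ of finite transcendence degree $d$ over $k$, and $u_i\in L^*$ such that all the forms $\pf{u_1,\dots,u_n}$ are non-zero in $W(L)$. It suffices to find a non-zero bounded below $E$ with $E/\eta=0$ and $E[\oh]=0$.

We start from a telescope in $SH(L)$, in the spirit of an example of Ayoub \cite{ayo}:
$$T=\varinjlim\big(\un\xrightarrow{\pf{u_1}}\un\xrightarrow{\pf{u_2}}\un\to\cdots\big).$$
It is $0$-effective and $T\ge0$. The group $[\un,T]=\varinjlim GW(L)$ is non-zero, by the choice of the $u_i$. The transition maps are multiples of $\eta$, and $\eta^2$ kills $\pi_*(\un/\eta)$; hence $T/\eta=0$. Since $-1$ is a square in $L$, we have $h=2$. So $2\pf{u_i}=0$ and $T[\oh]=0$.

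If $p=2$, we can take $L=k$ by Proposition \ref{ppf}(3), and $E=T$ is as required.

Let $p\neq2$. The objects we want are $2$-local, so we may invert $p$. By Proposition \ref{pfacts}(5), $SH(k)[\op]$ does not change when $k$ is replaced by its perfect closure. Neither does the class of bounded below objects. Indeed, a smooth scheme $X$ over the perfect closure has a Frobenius twist $X'$ defined over $k$. The relative Frobenius induces $\Sigma^\infty X_+[\op]\cong\Sigma^\infty X'_+[\op]$, by the same proposition and the formula $\Sigma^\infty X_+=q_!q^!\un$. Moreover, our forms stay non-zero over the perfect closure of $L$, because $p$ is odd. So we may assume that $k$ is perfect.

Let $f:\spe L\to\spe k$ and $E=f_*T$. The functor $f_*$ commutes with colimits, twists and $\eta$. Hence $E/\eta=0$ and $E[\oh]=0$, whereas $[\un,E]=[\un,T]\ne0$. It remains to bound $E$ from below.

Write $\spe L$ as a limit of smooth affine varieties $U$ of dimension at most $d$. By continuity, $f_*\un[\op]$ is the filtered colimit of the duals $D(U)$ of the objects $\Sigma^\infty U_+[\op]$. Since $E$ is a sequential colimit of copies of $f_*\un[\op]$, it suffices to show that $D(U)\ge-d$ and that $D(U)$ is $(-d)$-effective.

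For the function field $K$ of a smooth variety we have
$$\pi_i(D(U))_n(K)=[\un_{U_K}[i],\un_{U_K}\{n\}][\tfrac1p].$$
This vanishes for $i<-d$, since $\un\ge0$ and the Nisnevich cohomological dimension of $U_K$ is at most $d$. So $D(U)\ge-d$.

Next, over a perfect field and with $p$ inverted, compact objects are dualizable, and a compact object is $r$-effective if and only if its motive is \cite[Proposition 2.2.3, Theorem 3.1.1(II.1)]{bon}. The motive of $D(U)$ is $M^c(U)(-\dim U)[-2\dim U]$, and the motive with compact support $M^c(U)$ is effective \cite[\S5.5]{kel}. Thus $D(U)$ is $(-d)$-effective.

II. (i)$\Rightarrow$(ii). Suppose that $E\ge m$ with $m<r$, and put $A=\pi_m(E)$. As above, $A/\eta=0$ and $A=2A$. Moreover $hA=0$, so $A$ is a $W(k)$-module. Since $2$ is nilpotent in $W(k)$, we get $A=0$.

(ii)$\Rightarrow$(iii). The $t$-structure is non-degenerate.

(iii)$\Rightarrow$(i). Condition I(iii) holds, so $k(\sqrt{-1})$ is Pfister-finite. The object $\un^-$ is bounded below and has zero motive, so it vanishes. Its real realizations are non-zero, hence $k$ has no orderings. Now apply Proposition \ref{ppf}(1).
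\end{proof}

\subsection{Compact spectra over an arbitrary base}\label{scomp}

We put $SH_\lam(S)^-=SH_\lam(S)\cap SH(S)^-$.

\begin{theo}\label{tcomp}
Let $S$ be a quasi-compact quasi-separated scheme and $\lam\subset\q$ a ring. Below, $E$ is an object of $SH^c_\lam(S)$ and $r\in\z$.

I. We have $E\ge r$ if and only if $M(E)\ge r$ and $E_\alpha[\oh]\ge r$ for all $\alpha\in RS$.

II. The following conditions are equivalent.

(i) $M(E)=0$.

(ii) $E$ belongs to $SH(S)^-$.

(iii) $\eta$ is invertible on $E$.

(iv) $E$ is infinitely effective.

III. If $\oh\in\lam$, the kernel of $M$ on $SH^c_\lam(S)$ is the category of compact objects of $SH_\lam(S)^-$. If $\oh\notin\lam$, it is the category of those compact objects of $SH_\lam(S)^-$ that are killed by an odd integer.

IV. The following conditions are equivalent.

(i) $RS=\emptyset$ or $\lam=\z_{(2)}$.

(ii) For all $E$ and $r$, $M(E)\ge r$ implies $E\ge r$.

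(iii) $M$ is conservative on $SH^c_\lam(S)$.
\end{theo}
\begin{proof}
I. The ``only if'' part is clear. For the converse, Lemma \ref{lpoint}(2) allows us to assume that $S=\spe k$. Then $E^-\ge r$, and $E/\eta\ge r$ by Lemma \ref{lhur}. As $E^+$ is a retract of $(E/\eta)[\oh]$, we obtain $E[\oh]\ge r$.

The object $E$ is defined over a finitely generated subfield of $k$. By Lemma \ref{lpoint}(1), applied with coefficients $\lam$ and $\lam[\oh]$, the conditions $E/\eta\ge r$ and $E[\oh]\ge r$ also descend to such a subfield. So we may assume that $k$ is finitely generated. Then $k(\sqrt{-1})$ is Pfister-finite, by Proposition \ref{ppf}(4).

Suppose that $E\ge m$ with $m<r$, and put $A=\pi_m(E)$. Then $A/\eta=0$, so $A=2A$ by Proposition \ref{pnak}. Also $A[\oh]=0$. Since $E$ is compact, the truncation map $E\to A[m]$ is killed by some $2^N$. Hence $A=2^NA=0$, and we conclude by induction on $m$.

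II. Assume that $M(E_s)=0$ for all $s\in S$; this is the case under (i). Then $E_s/\eta=0$ by Lemma \ref{lhur}. Assertion I shows that $E_s/2\ge r$ for every $r$, so $E_s/2=0$. By Lemma \ref{lpoint}(2), both $\eta$ and $2$ are invertible on $E$. This gives (ii).

Clearly (ii) implies (iii). Condition (iii) implies (i), because $M(E)$ is a retract of $M(E/\eta)$. It also implies (iv), because $E$ is bounded below and $E\cong E\{n\}$ for all $n$.

It remains to deduce (i) from (iv). By the first paragraph we may assume that $S=\spe k$. We use the following theorem of \cite[\S1.2]{bem}: for every quasi-compact quasi-separated scheme $Y$, the spectrum $\hz_Y$ is the zeroth slice of $\un_Y$. In particular, it receives no non-zero maps from $1$-effective objects.

We claim that for each compact $E$ there is an $n$ such that $[F,\hz\otimes E]=0$ for all $n$-effective $F$. The objects $E$ with this property form a thick subcategory stable under twists. Moreover, the property can be tested on compact $F$, so it is preserved by $-\otimes\lam$. Hence we may take $E=\Sigma^\infty X_+$, where $g:X\to\spe k$ is smooth affine of dimension $d$ with trivial tangent bundle. Let $\bar g:\bar X\to\spe k$ be a projective closure, with boundary $i:Z\to\bar X$. Then $\hz\otimes E\cong g_!\hz_X\{d\}[d]$ is the fibre of
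$$\bar g_*\hz_{\bar X}\{d\}[d]\to\bar g_*i_*\hz_Z\{d\}[d].$$
By adjunction and the theorem just quoted, neither term receives non-zero maps from $(d+1)$-effective objects. This proves the claim.

If $E$ is infinitely effective, the claim shows that the unit $E\to\hz\otimes E$ is zero. So the identity of the module $M(E)$ is zero.

III. By assertion II, the kernel is $SH^c_\lam(S)\cap SH(S)^-$. If $\oh\in\lam$ then $SH_\lam(S)^-$ is a direct factor of $SH_\lam(S)$, and the statement follows.

Let $\oh\notin\lam$, and let $E$ lie in the kernel. The homology groups of each $E_\alpha$ are finitely generated $\lam$-modules on which $2$ is invertible. So they are torsion. Thus $E\otimes\q$ has zero motive and zero real realizations. By assertion I for the ring $\q$, it vanishes over every residue field, and so it is zero by Lemma \ref{lpoint}(2). As $E$ is compact, it is killed by a positive integer. This integer can be taken odd, because $2$ is invertible on $E$.

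Conversely, let $F$ be a compact object of $SH_\lam(S)^-$ killed by an odd integer $N$. It is compact in $SH_{\lam[1/2]}(S)$. For any $G$ in $SH_\lam(S)$, the integer $N$ is invertible on the cone of $G\to G[\oh]$; hence $[F,G]=[F,G[\oh]]$. So $F$ is compact in $SH_\lam(S)$.

IV. (i)$\Rightarrow$(ii). If $RS=\emptyset$, apply assertion I. Let $\lam=\z_{(2)}$ and $M(E)\ge r$. Assertion I gives $E/2\ge r$, so $E_\alpha/2\ge r$ for all $\alpha$. The lowest homotopy group of $E_\alpha$ is a finitely generated $\z_{(2)}$-module. By Nakayama's lemma $E_\alpha\ge r$, and assertion I applies again.

(ii)$\Rightarrow$(iii). If $M(E)=0$ then $E_s\ge r$ for all $s$ and $r$. So $E=0$ by Lemma \ref{lpoint}(2).

(iii)$\Rightarrow$(i). Suppose that $RS\ne\emptyset$ and $\lam\ne\z_{(2)}$. If $\oh\in\lam$, put $E=(\un\otimes\lam)^-$. Otherwise some odd prime $\ell$ is not invertible in $\lam$, and we put $E=(\un/\ell\otimes\lam)^-$. In both cases $E$ is compact, has zero motive, and has non-zero real realizations.
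\end{proof}

\begin{rema}
1. If $S$ is Noetherian of finite dimension, Proposition \ref{pfacts}(4) makes assertion III purely topological. The kernel is the category of compact sheaves of $\lam[\oh]$-local spectra on $RS$, subject to the odd torsion condition when $\oh\notin\lam$. For example, for $S=\spe\z$ and $\lam=\z$ it is the category of finite spectra killed by an odd integer.

2. The failure of conservativity over orderable fields was shown in \cite[Remark 2.1.2(3)]{bon} for $\lam=\z$. By assertion IV it persists for all coefficient rings except $\z_{(2)}$.
\end{rema}

\section{Examples and supplements}\label{ssupp}

In \S\ref{sexa} we show that Theorem \ref{tfield} applies beyond fields of finite cohomological dimension. In \S\ref{srem} we discuss the remaining hypotheses.

\subsection{A Pfister-finite field of infinite cohomological dimension}\label{sexa}

We write $\coprod$ for the free profinite product of a family converging to $1$; see \cite[\S4.1]{nsw}. The construction below starts from Waterhouse's realization of profinite groups as Galois groups \cite{wat}. For general results on free products of absolute Galois groups see \cite{mel}.

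\begin{pr}\label{pexa}
There is a Pfister-finite field $k$ of characteristic $0$ with $\cd_2k=\infty$.
\end{pr}
\begin{proof}
{\it Construction.} Let $G_n=\z_2^n$ and $G=\coprod_{n\ge1}G_n$. Choose a countable basis $(U_i)$ of open normal subgroups of $G$. Let $F$ be the field of rational functions over $\bar\q$ in variables indexed by $\bigsqcup_iG/U_i$. Then $F/F^G$ is Galois with group $G$. The group $\Gamma=\gal(\bar F/F^G)$ is countably based and maps onto $G$.

Each inclusion $G_n\to G$ lifts to $\Gamma$. Indeed, after a linear change of variables $F=\bar\q(y_1,y_2,\dots)$, where $G_n$ acts on $y_j$ through a character $\chi_j$. The character group of $G_n$ is divisible. So $(\chi_j)$ extends to a homomorphism $v\mapsto\chi_v$ defined on $V=\bigoplus_j\q$. Order $V$, and embed $F$ into the algebraically closed field of Hahn series $\bar\q((y^V))$. The formula $g(y^v)=\chi_v(g)y^v$ extends the action of $G_n$ to this field, and hence to $\bar F$. The resulting lift $s_n:G_n\to\Gamma$ is continuous, since subgroups of finite index in $G_n$ are open.

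Choose open subgroups $G_n'\subset G_n$ such that the $s_n(G'_n)$ converge to $1$. We obtain a homomorphism $s:G'=\coprod_nG'_n\to\Gamma$ that lifts the natural map $G'\to G$. The latter is injective, by \cite[Corollary 9.1.7]{rz} and passage to the limit over finite subfamilies. So the fixed field $k$ of $s(G')$ has absolute Galois group $G'$. Since $G_n'\cong\z_2^n$, we have $\cd_2k=\infty$.

{\it A vanishing property.} Let $k'/k$ be a finite Galois extension. Let $I$ be the augmentation ideal of $\ff_2[\gal(k'/k)]$, and $\xi\in H^1(k,I)$ the class of the augmentation sequence. Choose $N\ge2$ such that $G'_n$ fixes $k'$ for all $n>N$. For a discrete $\ff_2[G']$-module $P$ and $i\ge3$, the group $H^i(k,P)$ embeds into $\prod_nH^i(G'_n,P)$; see \cite[\S4.1]{nsw}. Now $\xi$ vanishes on $G'_n$ for $n>N$, whereas $\cd_2G'_n\le N$ for $n\le N$. Hence multiplication by $\xi$ kills $H^i(k,P)$ for all $i\ge N$.

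Let $C$ be a complex of such modules with cohomology in degrees $0,\dots,d$. Then $\xi^{d+1}$ kills $H^i(k,C)$ for $i\ge N+d$. Indeed, each multiplication by $\xi$ moves a class one step down the filtration by the truncations $\tau_{\le j}C$.

{\it Pfister-finiteness.} Let $f:\spe L\to\spe k$ have transcendence degree $d$, and let $u_i\in L^*$. The complex $C=Rf_*\ff_2$ has stalk $R\Gamma(L\otimes_k\bar k,\ff_2)$, so its cohomology lies in degrees $0,\dots,d$. Group the first $(d+1)^2$ classes $(u_i)$ into products $x_0,\dots,x_d\in H^{d+1}(L,\ff_2)$. They all vanish on $L\otimes_kk'$ for some finite Galois extension $k'/k$. By the augmentation sequence, each morphism $x_j:\ff_2\to\ff_2[d+1]$ factors through $\xi:\ff_2\to I[1]$. So $x_0\cdots x_d$ factors through $\xi^{d+1}$.

Let $y\in H^{N+d}(L,\ff_2)=H^{N+d}(k,C)$ be the product of the next $N+d$ classes $(u_i)$. Then $\xi^{d+1}y=0$, and therefore $x_0\cdots x_d\,y=0$. So the corresponding Pfister form vanishes.
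\end{proof}

\subsection{Concluding remarks}\label{srem}

\begin{rema}\label{rfinal}
1. Purely inseparable base change is not conservative on compact objects. Let $a\in k$ not be a $p$th power, and let $U\subset\mathbb P^1_k$ be the complement of the point $t^p=a$, pointed at $\infty$. The spectrum $\Sigma^\infty U$ is non-zero, since $\operatorname{Pic}(U)=\z/p$. It vanishes over $k(a^{1/p})$, where $U$ becomes an affine line. So the imperfect case of Theorem \ref{tcomp} concerns objects that are invisible over the perfect closure.

2. The fields $\mathbb C(t_1,t_2,\dots)$ and $\ff_2(t_1,t_2,\dots)$ are non-orderable but not Pfister-finite. Over them $M$ is conservative on compact objects but not on bounded below ones. Note that the second field has $\cd_2\le1$.

3. Neither half of the boundedness assumption in Theorem \ref{tfield} can be dropped, even over $\mathbb C$. The homotopy connective spectrum $\un[\eta^{-1}]$ is non-zero and has zero motive \cite[Remark 2.1.2(1)]{bon}. The constant spectrum on the Morava $K$-theory $K(1)$ is $0$-effective and has non-zero Betti realization. Its motive vanishes because $K(1)$ has zero integral homology.

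4. The proof of Proposition \ref{pnak} uses extensions of positive transcendence degree. We do not know whether testing algebraic extensions alone in Definition \ref{dpf} gives the same class of fields.
\end{rema}

\end{document}
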